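\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Balanced sets and their symmetries]{Balanced sets in Euclidean space and their symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X\subset\R^n$ be a discrete set, and suppose that $X$ is balanced: each $x\in X$ is the centroid of the points of $X$ at any given distance from $x$. Cohn, Elkies, Kumar and Sch\"urmann conjectured that in the plane this is always forced by the symmetries of $X$, and that in sufficiently high dimension it is not. We prove both conjectures and show that the transition occurs at $n=3$. For every $n\ge4$ we construct a periodic balanced set whose only symmetries are translations. In the plane we show that a balanced set has a minimal distance, which removes the extra hypothesis from a theorem of Pierson and Wellman.
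\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A measure on $\R^n$ is called \emph{symmetric} if each point of its support is the centre of mass of every ball centred at that point. Such measures arise as blow-ups in the work of Mattila \cite{Mat} and of Mattila and Preiss \cite{MP} on principal values of singular integrals. For counting measures the condition has a mechanical meaning: the points are in equilibrium under every pair force of finite range that depends only on distance.

On the sphere, this kind of equilibrium goes back to Leech \cite{Leech}. His classification shows that on $S^2$ it is always a consequence of symmetry. Cohn, Elkies, Kumar and Sch\"urmann \cite{CEKS} found a spherical configuration in $\R^7$ for which this fails, and one in $\R^{12}$ with no symmetry at all. They then formulated the Euclidean problem, which is our subject. The Euclidean condition also appears in the description, by Coulangeon and Sch\"urmann \cite{CSch}, of the periodic sets that are critical for all Gaussian energies.

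We call $X\subset\R^n$ \emph{discrete} if every bounded set contains finitely many of its points. A \emph{shell} of $X$ about $x$ is a non-empty set of the form $\{y\in X:|y-x|=r\}$ with $r>0$. A \emph{symmetry} of $X$ is an isometry of $\R^n$ that maps $X$ onto itself.

\begin{definition}[\cite{CEKS}]
A discrete set $X$ is \emph{balanced} if
\begin{equation}\label{e:bal}
\sum_{y\in X,\ |y-x|=r}(y-x)=0\qquad\text{for all }x\in X\text{ and }r>0 .
\end{equation}
It is \emph{group-balanced} if, for every $x\in X$, the symmetries of $X$ that fix $x$ have no other common fixed point.
\end{definition}

A group-balanced set is balanced, because the centroid of a shell about $x$ is fixed by the stabiliser of $x$. Conjecture 5.1 of \cite{CEKS} asserts that the converse holds in $\R^2$. Conjecture 5.2 asserts that it fails in $\R^n$ for all sufficiently large $n$. Pierson and Wellman \cite{PW} proved the first conjecture for sets that have a \emph{minimal distance}, meaning that the infimum of the distances between distinct points is attained. They expected every balanced discrete set in the plane to have this property, but left that open. We know of no earlier example for the second conjecture in any dimension.

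The following theorem settles both conjectures.

\begin{theorem}\label{t:main}
Every balanced discrete subset of $\R^n$ is group-balanced if and only if $n\le2$. More precisely:
\begin{enumerate}
\item A balanced discrete subset of $\R^2$ that is not contained in a line is periodic. Every balanced discrete subset of $\R^2$ is group-balanced.
\item There is a periodic balanced subset of $\R^3$ that is not group-balanced.
\item For every $n\ge4$ there is a periodic balanced subset of $\R^n$ whose only symmetries are translations.
\end{enumerate}
\end{theorem}

Here \emph{periodic} means invariant under a lattice of full rank. For $n=1$, condition \eqref{e:bal} says that $X$ is symmetric about each of its points, so there is nothing to prove.

The construction for (2) also applies to the densest sphere packings known in dimension five.

\begin{corollary}\label{c:five}
There is a periodic packing of congruent balls in $\R^5$, as dense as the $D_5$ lattice packing, whose set of centres is balanced but not group-balanced.
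\end{corollary}

\begin{remark}
Part (1) uses the theorem of Pierson and Wellman, which we apply to a limit of rescaled copies of $X$. We do not assume that the distances in $X$ are bounded below. Parts (2) and (3) are explicit and need no computer calculation.
\end{remark}

\begin{remark}
The example in $\R^3$ does have some symmetries other than translations. We do not know whether (3) holds for $n=3$.
\end{remark}

\subsection{Outline}
Sections \ref{s:prelim}--\ref{s:plane} concern the plane. By comparing \eqref{e:bal} on large balls with different centres, we show that distances in $X$ decay at most polynomially at infinity. This lets us rescale $X$ at almost shortest pairs and obtain a limit with a minimal distance. If the limit is not contained in a line, then $X$ agrees exactly with a periodic set on a large ball, and hence everywhere. If it is contained in a line, then $X$ consists of parallel arithmetic progressions all the way back to the origin, which turns out to be impossible. One special case is postponed to the Appendix. Section \ref{s:examples} contains the examples and can be read on its own.

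\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
We identify $\R^2$ with $\C$ and put $\zeta=e^{i\pi/3}$. The ball $B(x,r)$ is closed, and $X\sd Y$ is the symmetric difference. A set is \emph{$\kappa$-separated} if its distinct points are at distance at least $\kappa$. Balanced sets are always understood to be discrete.

If $X$ and $Y$ are balanced and $x\in X\cap Y$, then subtracting the two identities \eqref{e:bal} gives
\begin{equation}\label{e:diff}
\sum_{y\in X\setminus Y,\ |y-x|=r}(y-x)=\sum_{y\in Y\setminus X,\ |y-x|=r}(y-x)\qquad\text{for all }r>0 .
\end{equation}

A balanced subset of a line is symmetric about each of its points. If it has more than one point, repeated reflection of two consecutive points shows that it is a progression $x+\Z e$.

\subsection{Small shells}

\begin{lemma}\label{l:small}
Let $P$ and $Q$ be finite subsets of the circle $|z|=\rho>0$.
\begin{enumerate}
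\item Suppose that $P$ has sum zero and $1\le\#P\le4$. Then $P$ is an antipodal pair, an equilateral triangle, or two antipodal pairs.
\item Suppose that $P$ and $Q$ have the same sum, that $\#Q\le2$, and that $\re z\ge0.9\rho$ on $P\cup Q$. Then $P=Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two points of the circle with sum $s\ne0$ lie on the perpendicular bisector of $[0,s]$, so they are determined by $s$. This gives (1) for four points, and the other cases are clear. In (2), real parts give $0.9\,\#P\le\#Q$ and $0.9\,\#Q\le\#P$. Hence $\#P=\#Q\le2$, and the same observation applies.
\end{proof}

\subsection{Limits}\label{ss:limits}
Let $X_j\ni0$ be balanced subsets of the plane. Suppose that $X_j\cap B(0,r_j)$ is $\kappa$-separated, where $\kappa>0$ is fixed and $r_j\to\infty$. Along a subsequence, $X_j$ \emph{converges} to a $\kappa$-separated set $Y$ in the following sense. There are radii $s_j\to\infty$ and injections
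\[
\Phi_j:Y\cap B(0,s_j)\to X_j,\qquad \Phi_j(0)=0,\qquad \sup_y|\Phi_j(y)-y|\to0,
\]
whose images contain $X_j\cap B(0,s_j-1)$.

Let $S$ be a shell of $Y$ about $x$. Its radius is isolated among the distances from $x$ to $Y$. Therefore
\begin{equation}\label{e:union}
\Phi_j(S)\text{ is a union of shells of $X_j$ about $\Phi_j(x)$, for large $j$.}
\end{equation}
In particular, $Y$ is balanced.

\begin{lemma}\label{l:linelimit}
If $Y=\Z e$ with $e\neq 0$, then there are $e_j\to e$ such that $\dist(0,X_j\sd\Z e_j)\to\infty$.
\end{lemma}

\begin{proof}
Fix $k\in\Z$. By \eqref{e:union} and Lemma \ref{l:small}, the points $\Phi_j((k\pm1)e)$ are antipodal about $\Phi_j(ke)$ for large $j$. Take $e_j=\Phi_j(e)$.
\end{proof}

\subsection{Sets with a minimal distance}

\begin{theorem}[Pierson and Wellman \cite{PW}]\label{t:PW}
A balanced subset of $\R^2$ that has a minimal distance is group-balanced.
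\end{theorem}

They also list these sets. We derive the list in the form that we need. Let $V$, $M$ and $C$ denote the vertices, edge midpoints and face centres of a tiling by regular hexagons.

\begin{corollary}\label{c:list}
Let $Y\subset\R^2$ be balanced, have a minimal distance, and not lie in a line. Then, up to translation, $Y$ is one of the following:
\begin{enumerate}
\item[(a)] a lattice $\Lambda$;
\item[(b)] a lattice $\Lambda$ with one coset of $2\Lambda$ removed;
\item[(c)] one of the sets $V$, $V\cup M$, $V\cup M\cup C$.
\end{enumerate}
In each case $Y$ is periodic and lies in a translate of a lattice.
\end{corollary}

\begin{proof}
The orientation-preserving symmetries of $Y$ form a discrete group $G$. By Theorem \ref{t:PW}, it contains a non-trivial rotation about each point of $Y$. These centres are not collinear, so $G$ is a wallpaper group $p2$, $p3$, $p4$ or $p6$. Let $\Gamma$ be its translation lattice.

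If every point of $Y$ is the centre of a half-turn in $G$, then a translate of $Y$ is a union of cosets of $\Gamma$ in $\frac12\Gamma$. This gives (a) or (b). Otherwise $G$ is $p3$ or $p6$, and $Y$ is a union of orbits of rotation centres. Such a union is a translate of a lattice, or the set $M$, which is of type (b), or a set of type (c).
\end{proof}

\section{Some preparatory lemmas}

The first lemma bounds the growth of a balanced set. Comparing balls with different centres is a familiar device for symmetric and uniformly distributed measures; see \cite{Mat,MP,KP}.

\begin{lemma}\label{l:growth}
Let $X\subset\R^2$ be balanced and not contained in a line. Let $\delta(R)$ be the least distance between distinct points of $X\cap B(0,R)$. Then there is a $\gamma>0$ such that $\delta(R)\ge R^{-\gamma}$ for all large $R$.
\end{lemma}

\begin{proof}
We may assume that $0\in X$. We first show that $N(R)=\#(X\cap B(0,R))$ grows polynomially.

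Let $x_1,\dots,x_m$ be the points of two shells about $0$ that together span the plane. Their sum is zero, so there is a $c>0$ such that every $y$ satisfies $\ip{y,x_i}\ge2c|y|$ for some $i$. For large $R$ put
\[
B_0=X\cap B(0,R),\qquad B_i=X\cap B(x_i,R),\qquad E=\{y\in X:R<|y|\le R+c\},
\]
and let $f_i(y)=|y|^2-|y-x_i|^2=2\ip{y,x_i}-|x_i|^2$.

By \eqref{e:bal}, the mean of $f_i$ is $|x_i|^2$ on $B_i$ and $-|x_i|^2$ on $B_0$. Hence
\[
\sum_{B_i\setminus B_0}f_i-\sum_{B_0\setminus B_i}f_i=|x_i|^2(\#B_i+\#B_0).
\]
We have $f_i<0$ on $B_0\setminus B_i$, and $\#B_i\le N(R)+\#(B_i\setminus B_0)$. It follows that
\begin{equation}\label{e:growth}
\sum_{y\in B_i\setminus B_0}\bigl(f_i(y)-|x_i|^2\bigr)\le2|x_i|^2N(R).
\end{equation}
Each term on the left is at least $-|x_i|^2$. It can be negative only if $|y|^2<R^2+|x_i|^2$, and then $y\in E$. On the other hand, every $y\in E$ satisfies $f_i(y)-|x_i|^2\ge3cR$ for some $i$, and for this $i$ we have $y\in B_i\setminus B_0$. Summing \eqref{e:growth} over $i$ gives
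\[
(3cR-K)\,\#E\le2KN(R),\qquad\text{where }K=\sum_i|x_i|^2 .
\]
Thus $N(R+c)\le(1+K/(cR))N(R)$ for large $R$, and $N$ grows polynomially.

Now let $x\in X\cap B(0,R)$ have a shell of radius $\delta\le1$. The mean of $|\cdot-x|^2$ over a shell of radius $\delta$ about any $p\in X$ is $|p-x|^2+\delta^2$. So we can choose $p_0=x,p_1,p_2,\dots$ in $X$ with $|p_{k+1}-p_k|=\delta$ and with $|p_k-x|$ strictly increasing. More than $1/\delta$ of these points lie in $B(x,1)$. Hence $1/\delta\le N(R+1)$.
\end{proof}

The second lemma is a unique continuation statement. It uses the observation of Jarn\'{\i}k \cite{Jar} that a short arc of a large circle contains at most two lattice points.

\begin{lemma}\label{l:unique}
Given $c,\nu>0$, there is an $r>0$ with the following property. Let $Y\subset\R^2$ be a balanced set that meets every ball of radius $c$ and lies in a translate of a lattice of covolume at least $\nu$. If a balanced set $X$ agrees with $Y$ on $B(0,r)$, then $X=Y$.
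\end{lemma}

\begin{proof}
Let $t$ be large in terms of $c$ and $\nu$, and take $r=2t$. Suppose that $\Delta=X\sd Y$ is not empty. Let $z$ be a point of $\Delta$ nearest to $0$, so that $R=|z|>2t$. Choose $x\in Y$ within distance $c$ of $(1-t/R)z$. Then
\[
R/3\le|x|\le R-t+c,
\]
and in particular $x\in X$. Rotate so that $x$ is a positive real number. Then $|\im z|\le cR/x\le3c$ and $\re z\ge R-3c>x$.

Put $\rho=\dist(x,\Delta)\ge t-c$, and let $y\in\Delta$ satisfy $|y-x|=\rho$. From $|y|\ge|z|$ and $|y-x|\le|z-x|$ we get $\re y\ge\re z>x$. Using $|y-x|\le|z-x|$ again gives $|\im y|\le|\im z|\le3c$. So all such $y$ lie on an arc of diameter at most $7c$, and they satisfy $\re(y-x)\ge0.9\rho$.

Three points of $Y$ on this arc would span a triangle of area at least $\nu/2$. Its circumradius $\rho$ would then be at most $(7c)^3/(2\nu)$, which is false for large $t$. Hence the arc contains at most two points of $Y$. By \eqref{e:diff} and Lemma \ref{l:small}(2), the sets $X\setminus Y$ and $Y\setminus X$ have the same points at distance $\rho$ from $x$. These sets are disjoint and at least one of them has such a point, which is a contradiction.
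\end{proof}

\section{Case when the limit is not a line}\label{s:plane-limit}

\begin{lemma}\label{l:stable}
Let $X_j$ converge to $Y$ as in Section \ref{ss:limits}. Suppose that $Y$ has a minimal distance and is not contained in a line. Then $X_j$ is periodic for all large $j$.
\end{lemma}

\begin{proof}
We will show that on any fixed ball, for large $j$, the map $\Phi=\Phi_j$ agrees with an affine map $A_j$, which is a similarity if $Y$ is of type (c). This suffices. Indeed, $A_j(Y)$ has the same type as $Y$, so it is balanced. Also $A_j$ tends to the identity, so Lemma \ref{l:unique} applies with a radius independent of $j$. It gives $X_j=A_j(Y)$.

Each step below, at a given point, uses finitely many shells. It therefore holds throughout any fixed ball once $j$ is large.

Say that a vector $v$ is \emph{straight at} $x\in Y$ if $x\pm v\in Y$ and $\Phi(x+v)+\Phi(x-v)=2\Phi(x)$. We use the following rule.
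\begin{quote}
Let $S$ be a shell of $Y$ about $x$ that consists of pairs $x\pm v$. If all but at most two of these pairs are straight, then all of them are straight.
\end{quote}
To see this, split $\Phi(S)$ into shells of $X_j$ by \eqref{e:union}, and remove the straight pairs. What remains has at most four points, in groups that each lie on a circle about $\Phi(x)$ and have centroid $\Phi(x)$. No group is a single point, so by Lemma \ref{l:small}(1) the groups consist of antipodal pairs. Since $\Phi$ is close to the identity, these are the images of the pairs $x\pm v$.

In types (a) and (b), choose a basis $u,v$ of $\Lambda$ with $|u|\le|v|$ and $-\frac12|u|^2\le\ip{u,v}\le0$. Put $w=u+v$. We have $|au+bv|^2\ge3|v|^2>|w|^2$ for $|b|\ge2$, and
\[
|au+v|^2-|w|^2=(a-1)\bigl((a+1)|u|^2+2\ip{u,v}\bigr).
\]
So the vectors of $\Lambda$ of length at most $|w|$, other than multiples of $u$, are $\pm v$, $\pm w$ and, if $\ip{u,v}=0$, also $\pm(v-u)$. If $\ip{u,v}=0$ then $|v|<|w|$. Consequently:
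\begin{equation}\label{e:twopairs}
\begin{gathered}
\text{a circle of radius at most $|w|$ about $0$ contains}\\
\text{at most two pairs of points of $\Lambda\setminus\Z u$.}
\end{gathered}
\end{equation}

\emph{Type} (a). Suppose first that $|u|<|w|$. The shell of radius $|u|$ has at most two pairs, so $u$ is straight everywhere. Hence $\Phi$ maps each row $x+\Z u$ to a progression, and all multiples of $u$ are straight. By \eqref{e:twopairs} and the rule, $v$ and $w$ are straight everywhere too. If $|u|=|w|$, then $\Lambda$ is hexagonal, and the straightness of $u$, $v$ and $w$ is Lemma \ref{l:hex} in the Appendix.

In both cases $\Phi(au+bv)$ is affine in $a$ and in $b$ separately. The coefficient of $ab$ vanishes because $w$ is straight. So $\Phi$ is affine.

\emph{Type} (b). At each $x\in Y$, exactly two of the pairs $x\pm u$, $x\pm v$, $x\pm w$ lie in $Y$. The rows in direction $u$ are alternately full, with step $u$, and half full, with step $2u$.

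At a point of a full row, the shell of radius $|u|$ has at most two pairs. So full rows are mapped to progressions. By \eqref{e:twopairs} and the rule, whichever of $v$ and $w$ is present at such a point is straight.

Let $x$ lie in a half-full row. Then $x+v$ and $x+w$ are consecutive points of a full row, and
\[
\Phi(x+2w)-\Phi(x+2v)=2\bigl(\Phi(x+w)-\Phi(x+v)\bigr).
\]
The right-hand side does not change as $x$ moves along its row. So half-full rows are also mapped to progressions. The rule now shows that $v$ and $w$ are straight at $x$.

The triangles $\{x,x+v,x+w\}$ and $\{x,x-v,x-w\}$, with $x$ in a half-full row, form a connected network covering $Y$. Two triangles with a common vertex are symmetric about that vertex, and we have shown that the same holds for their images. Hence $\Phi$ agrees with the affine map determined by one triangle.

\emph{Type} (c). Let the hexagons have side $1$. The smallest shell about a point of $V$ has three points, so its image is an equilateral triangle centred at the image of that point. If $M\subset Y$, the smallest shell about a point of $M$ is a pair, which is straight. It follows that $\Phi$ agrees with a similarity on $Y\setminus C$.

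Suppose that $C\subset Y$. The shell of radius $\sqrt3/2$ about a point $m\in M$ consists of two pairs in $M$, which are straight, and of the centres $c,c'$ of the two hexagons containing $m$. By the rule, $\Phi(c)+\Phi(c')=2\Phi(m)$. For three mutually adjacent hexagons, these three equations determine the images of the centres. So $\Phi$ agrees with the same similarity on $C$.
\end{proof}

\section{Case when the limit is a line}\label{s:line-limit}

Throughout this section $X\subset\C$ is balanced and is not contained in a line. We show that a progression in $X$ that is far from the rest of $X$ lies between two parallel progressions.

\begin{lemma}\label{l:offset}
Let $\Delta=X\sd\Z$. For $k\in\Z$ put $D(k)=\dist(k,\Delta)$ and $\Delta_k=\{z\in\Delta:|z-k|=D(k)\}$. If $D(k)\ge3$, then every $z\in\Delta_k$ belongs to $X$ and satisfies $|\re z-k|\le1$. Moreover, $\Delta_k$ has points both above and below the real axis.
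\end{lemma}

\begin{proof}
If $z\in\Delta_l$ and $y\in\Delta_{l+1}$, then $|y-l|\ge|z-l|$ and $|y-l-1|\le|z-l-1|$. Hence
\begin{equation}\label{e:mono}
\re y\ge\re z .
\end{equation}
Since $D(k)\ge3$, the points $k$, $k+1$ and $k+2$ belong to $X$.

Suppose that some $z\in\Delta_k$ has $\re z>k+1$. By \eqref{e:mono}, all of $\Delta_{k+1}$ lies strictly to the right of $k+1$. By \eqref{e:diff} with $Y=\Z$, it must then contain a point of $\Z\setminus X$, and this point is $z'=k+1+D(k+1)\ge k+3$. Every $y\in\Delta_{k+2}$ satisfies $\re y\ge z'$ and $|y-k-2|\le z'-k-2$. So $\Delta_{k+2}=\{z'\}$, which contradicts \eqref{e:diff}.

The case $\re z<k-1$ is symmetric. Thus the points of $\Delta_k$ are not real, so they lie in $X$. By \eqref{e:diff}, their centroid is $k$.
\end{proof}

For $x\in X$, let $e(x)$ be a shortest non-zero vector of $X-x$, and put
\[
h(x)=\dist\bigl(x,\,X\sd(x+\Z e(x))\bigr).
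\]
Let $\mathcal N(x)$ be the set of points where this distance is attained. If $h(x)>|e(x)|$, then $e(x)$ is unique up to sign.

\begin{lemma}\label{l:rows}
For every $\kappa>0$ there is an $A\geq 100$ with the following property. Let $x\in X$, $e=e(x)$ and $h=h(x)$. Suppose that $h\ge A|e|$ and that $X\cap B(x,2h)$ is $\kappa|e|$-separated. Then there is a progression $P$, with a step $e'$ such that $2e\in\Z e'$, at a distance $g\in[h-|e|,h]$ from the line $x+\R e$, for which the following hold.
\begin{enumerate}
\item In $B(x,h+3|e|)$, the set $X\sd(x+\Z e)$ coincides with $P\cup(2x-P)$.
\item Every $q\in\mathcal N(x)$ has $e(q)=\pm e'$ and $g\le h(q)\le h$. Moreover, $\mathcal N(q)$ contains a point of $(x+\Z e)\cap B(x,3|e|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Normalise so that $x=0$ and $e=1$. It is enough to consider a sequence of such sets with $h\to\infty$, and to prove the conclusion along a subsequence. We suppress the index and use the notation of Lemma \ref{l:offset}.

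\emph{Step 1: locating $\Delta$.} Lemma \ref{l:offset} gives $D(k\pm1)^2\le D(k)^2+3$ whenever $D(k)\ge3$. Hence
\begin{equation}\label{e:D}
|D(k)^2-h^2|\le3|k|\qquad\text{for }|k|\le h/2 .
\end{equation}
Let $y\in\Delta\cap B(0,h+3)$, say with $\re y\ge0$, and put $k=\lfloor\re y/3\rfloor$. Then
\[
h^2-3k\le|y-k|^2\le(h+3)^2-5k^2,
\]
so $k=O(\sqrt h)$. It follows that
\begin{equation}\label{e:loc}
\text{every point of $\Delta\cap B(0,h+3)$ is within $O(\sqrt h)$ of $ih$ or of $-ih$.}
\end{equation}

\emph{Step 2: the neighbouring progressions.} Let $q$ be any point of $\Delta_0$ above the real axis. By Lemma \ref{l:offset} and \eqref{e:D}, the set $\Delta_3$ contains a point $q'\in X$ with $1\le|q'-q|\le6$.

Along a subsequence, $X-q$ converges to a balanced set with more than one point. The points of $X$ with $|y|<h$ are integers, and $q/h\to i$. So the limit lies in the closed upper half-plane. Its shells about $0$ have centroid $0$, so they lie in $\R$. The limit is therefore a real progression. By Lemma \ref{l:linelimit}, there are vectors $e'$, converging to a positive real number, such that
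\[
h':=\dist\bigl(q,X\sd(q+\Z e')\bigr)\to\infty .
\]
Thus $e(q)=\pm e'$ and $h(q)=h'$. The line $q+\R e'$ misses $0\in X$, so $h'\le h$.

Apply Lemma \ref{l:offset} to the progression $q+\Z e'$. It gives a point $p\in\mathcal N(q)\cap X$ with $p-q=-ih'(1+o(1))$. Since $q=ih+O(1)$, we get $|p|<h$. Therefore
\begin{equation}\label{e:p}
p\in\Z\qquad\text{and}\qquad h'=(1+o(1))h .
\end{equation}
In particular, $X$ agrees with $P=q+\Z e'$ on $B(q,h/2)$. In the same way, $X$ agrees with a progression $Q$, of step $e''$, on the ball of radius $h/2$ about a point of $\Delta_0$ below the axis. By \eqref{e:loc}, we have $\Delta\cap B(0,h+3)\subset P\cup Q$.

\emph{Step 3: the progressions are parallel.} Let $k\in\{0,1\}$ and $y\in\{q,q+e'\}$, so that $|y-k|=h+o(1)$. The circle about $k$ through $y$ meets $\Delta$ in at most two points of $P$ and at most two points of $Q$. All of these belong to $X$, and by \eqref{e:diff} their centroid is $k$. By \eqref{e:loc} and Lemma \ref{l:small}(2), the lower points are the reflections in $k$ of the upper points.

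Hence $Q$ contains $-q$, $-q-e'$ and $2-q$. This gives $e'\in\Z e''$ and $2\in\Z e''$. By symmetry $e''\in\Z e'$. So $e''=\pm e'$, $Q=-P$ and $2\in\Z e'$.

Now $P$ is horizontal, at height $g=\im q\in[h-1,h]$, and (1) follows. By \eqref{e:p}, $h(q)=|p-q|\ge g$. By Lemma \ref{l:offset}, $|p|\le|\re q|+|e'|\le3$. This proves (2) for $q$. The point $q$ was arbitrary, and the points of $\Delta_0$ below the axis are treated in the same way.
\end{proof}

Fix $\kappa$. Call $x$ \emph{thin} if it satisfies the hypotheses of Lemma \ref{l:rows}, and call $(e,e',g)$ its \emph{data}, the signs of $e$ and $e'$ being ignored. Note that $e'$ is parallel to $e$ and that $|e'|\le2|e|$. The data can be read off from any $q\in\mathcal N(x)$: we have $e'=\pm e(q)$, and $g$ is the distance from $q$ to $x+\R e$.

\begin{corollary}\label{c:moves}
Let $x$ be thin, with data $(e,e',g)$.
\begin{enumerate}
\item If $y=x\pm e$, then $e(y)=\pm e$ and $g\le h(y)\le g+2|e|$. If $y$ is thin, its data are $(e,e',g)$.
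\item If $y\in\mathcal N(x)$, then $e(y)=\pm e'$ and $g\le h(y)\le g+|e|$. If $y$ is thin, its data are $(e',e,g)$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (1), Lemma \ref{l:rows}(1) gives $\mathcal N(y)\subset P\cup(2x-P)$, and with it the bounds on $h(y)$. By Lemma \ref{l:offset}, each $z\in\mathcal N(y)$ is within $3|e|$ of a point of $\mathcal N(x)$. Hence $e(z)=\pm e'$, by Lemma \ref{l:rows}(2).

In (2), the set $\mathcal N(y)$ contains a point $p\in(x+\Z e)\cap B(x,3|e|)$. This point has $e(p)=\pm e$ and is at distance $g$ from $y+\R e'$.
\end{proof}

\section{The planar set is periodic}\label{s:plane}

\begin{proof}[Proof of Theorem \ref{t:main}\textup{(1)}]
A balanced subset of a line is invariant under the half-turn about each of its points, so it is group-balanced. Assume that $X$ is not contained in a line. It is enough to prove that $X$ is periodic, since it then has a minimal distance and Theorem \ref{t:PW} applies.

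\emph{Choice of scales.} Fix $R_0$ such that $B(0,R_0)$ contains three non-collinear points of $X$. Let $\delta$ and $\gamma$ be as in Lemma \ref{l:growth}, and put $\kappa=100^{-\gamma-1}$. By that lemma there are $R_j\to\infty$ with
\begin{equation}\label{e:sep}
\delta(100R_j)\ge\kappa\,\delta(R_j).
\end{equation}
Divide $[R_j,2R_j]$ into $m_j=\lfloor\sqrt{R_j}\rfloor$ equal intervals. The function $\delta$ is non-increasing, so one of these intervals, say $[t_j,t_j']$, satisfies $\delta(t_j')\ge\kappa^{1/m_j}\delta(t_j)$. Put $\lambda_j=\delta(t_j)\le\delta(R_0)$. Let $x_j$ be one of two points of $X\cap B(0,t_j)$ at distance $\lambda_j$.

The set $X_j=(X-x_j)/\lambda_j$ contains $0$ and a unit vector. It is $\kappa^{1/m_j}$-separated in a ball about $0$ of radius $(t_j'-t_j)/\lambda_j\to\infty$. Along a subsequence, it converges to a balanced set $Y$ with minimal distance $1$. If $Y$ is not contained in a line, then $X$ is periodic by Lemma \ref{l:stable}. It remains to rule out the other case.

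\emph{The limit is not a line.} Suppose that $Y$ is a progression. Write $\lambda=|e(x_j)|\le\lambda_j$. By Lemma \ref{l:linelimit}, $h(x_j)/\lambda\to\infty$. One of our three fixed points lies off the line $x_j+\R e(x_j)$, so $h(x_j)\le3R_j$ for large $j$. By \eqref{e:sep}, the set $X\cap B(0,100R_j)$ is $\kappa\lambda$-separated.

Use Lemma \ref{l:rows} with the constant $\kappa/2$. For large $j$ the point $x_j$ is thin. Its data $(e,e',g)$ satisfy
\[
|e|,|e'|\le2\lambda,\qquad g\le3R_j,\qquad g/\lambda\to\infty .
\]
Moreover, every $y\in X\cap B(0,3R_j)$ with $|e(y)|\le2\lambda$ and $g\le h(y)\le g+4\lambda$ is thin.

Start at $x_j$, and make moves of the two kinds in Corollary \ref{c:moves} without leaving $B(0,3R_j)$. By induction, every point reached is thin, with data $(e,e',g)$ or $(e',e,g)$.

Rotate about the origin so that $e$ is real. Move along the current progression towards the imaginary axis until $|\re y|\le2\lambda$. If $|\im y|>g/2$, move to a point of $\mathcal N(y)$ on the side of the real axis. This changes $\im y$ by $g$ and $\re y$ by at most $2\lambda$. Repeat these two operations. All points visited lie in $B(0,|x_j|+4\lambda)$, and after finitely many moves we reach a point $y_j$ with
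\[
|y_j|\le g/2+2\lambda,\qquad h(y_j)\ge g,\qquad |e(y_j)|\le2\lambda .
\]
The points of $X$ with $|y|<g/2-2\lambda$ are therefore collinear, so $g\le2R_0+4\lambda$. Since $g/\lambda\to\infty$, it follows that $\lambda\to0$ and that $y_j$ stays bounded. Then a fixed ball contains arbitrarily close pairs $y_j$, $y_j+e(y_j)$ of points of $X$. This contradicts discreteness.
\end{proof}

\section{Balanced sets in dimension three and higher}\label{s:examples}

Both constructions use a family of cosets of a lattice in which all non-zero cosets are congruent about the origin. We can then rearrange the cosets in a way that destroys symmetry but preserves \eqref{e:bal}.

\subsection{Dimension three}
Let $\Lambda\subset\R^d$ be a lattice whose shortest vectors span $\R^d$ and have length less than $6$. Suppose that $\{0,a,b,c\}$ is a subgroup of $\R^d/\Lambda$ isomorphic to $(\Z/2)^2$, and that some orthogonal map preserving $\Lambda$ permutes $a,b,c$ cyclically. We use two examples:
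\begin{itemize}
\item $\Lambda=\Z[\zeta]\subset\R^2$, with the subgroup $\frac12\Lambda/\Lambda$ and multiplication by $\zeta$;
\item $\Lambda=D_4\subset\R^4$, with the subgroup $D_4^*/D_4$ and a triality automorphism.
\end{itemize}
Define a sequence of cosets of period $6$ by
\[
(c_0,c_1,c_2,c_3,c_4,c_5)=(0,a,b,0,a,c),
\]
and regard each $c_j$ as a subset of $\R^d$. Put
\[
X=\bigcup_{j\in\Z}c_j\times\{j\}\subset\R^{d+1}.
\]
Stackings of layers indexed by colourings of $\Z$ are classical in sphere packing; see Conway and Sloane \cite{CS}. What matters about our colouring is that its four classes
\begin{equation}\label{e:classes}
3\Z,\qquad3\Z+1,\qquad6\Z+2,\qquad6\Z+5
\end{equation}
are progressions, while reflection in $0$ does not permute them.

\begin{lemma}\label{l:stack}
The set $X$ is balanced but not group-balanced.
\end{lemma}

\begin{proof}
Let $x$ lie in layer $j$. Layer $j+k$ of $X-x$ is $(c_{j+k}-c_j)\times\{k\}$. The coset $c_{j+k}-c_j$ is invariant under $z\mapsto-z$. So the horizontal part of the sum in \eqref{e:bal} vanishes layer by layer.

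Each class in \eqref{e:classes} is symmetric about each of its elements. Hence the cosets $c_{j+k}-c_j$ and $c_{j-k}-c_j$ are either both zero or both non-zero. In either case an orthogonal map takes one to the other. So layers $j+k$ and $j-k$ have equally many points at each distance from $x$, and the vertical part of the sum vanishes too.

Next we find the periods of $X$. If translation by $(t,k)$ preserves $X$, then $k\in\Z$ and $c_{j+k}=c_j+t$ for all $j$. So adding $k$ permutes the classes \eqref{e:classes}. It must preserve the pair $\{3\Z,3\Z+1\}$, which forces $3\mid k$. Then $c_k=c_0$ gives $t\in\Lambda$, and $c_{2+k}=c_2$ gives $6\mid k$. Thus the lattice of periods is $\Lambda\times6\Z$, and its shortest vectors span $\R^d\times\{0\}$.

A symmetry that fixes $0\in X$ preserves this lattice. It therefore has the form $(z,s)\mapsto(Uz,\pm s)$. With the minus sign we would have both
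\[
Ua=Uc_1=c_{-1}=c\qquad\text{and}\qquad Ua=Uc_4=c_{-4}=b,
\]
which is impossible. So the stabiliser of $0$ fixes the whole vertical axis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}\textup{(2)} and Corollary \ref{c:five}]
The first example gives the required set in $\R^3$. In the second example, $D_4$ has minimal length $\sqrt2$ and covolume $2$, and its three non-zero cosets have minimal length $1$. Consecutive cosets $c_j$ are different, so the minimal distance in $X$ is $\sqrt2$. The volume per point is $2$. Both values are the same as for $D_5$.
\end{proof}

\subsection{Dimension four and higher}
For $d=2$ and $d=3$ we fix a lattice $L\subset\R^d$, a homomorphism $\varphi:L\to\F_7$, and an orthogonal map $\tau$ preserving $L$.
\begin{itemize}
\item For $d=2$, let $L=\Z[\zeta]$, $\varphi(p+q\zeta)=p+3q$ and $\tau z=\zeta z$.
\item For $d=3$, let $L=\Z^3$, $\varphi(p,q,r)=p+3q+2r$ and $\tau(p,q,r)=(-r,p,q)$.
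\end{itemize}
In both cases the following facts hold.
\begin{enumerate}
\item[(F1)] We have $\varphi\circ\tau=3\varphi$. Since $3$ generates $\F_7^\times$, the powers of $\tau$ permute the six non-zero cosets of $K=\ker\varphi$ transitively.
\item[(F2)] The six shortest vectors of $L$ span $\R^d$, and $\varphi$ maps them bijectively onto $\F_7^\times$.
\item[(F3)] The non-zero vectors of $K$ have length at least $\sqrt3$, and those of length at most $\sqrt7$ span $\R^d$.
\end{enumerate}
For (F3) with $d=2$, note that $K=(3-\zeta)\Z[\zeta]$ and $|3-\zeta|^2=7$. For $d=3$, (F2) excludes the squared lengths $1$ and $2$, and $K$ contains $(2,0,-1)$, $(1,2,0)$ and $(0,1,2)$.

We glue such lattices along a non-linear code, in the manner of Leech and Sloane \cite{LS}. The code comes from the polynomial
\[
\pi(a)=a^5+3a^3+a^2+6a,
\]
which appears in Dickson's list of permutation polynomials; see \cite[Table 7.1]{LN}. Its values at $0,1,\dots,6\in\F_7$ are $0,4,2,1,3,6,5$.

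\begin{lemma}\label{l:pi}
Let $u\in\F_7^\times$ and $u',c,c'\in\F_7$. If $\pi(ua+c)=u'\pi(a)+c'$ for all $a\in\F_7$, then $u=u'=1$ and $c=c'=0$.
\end{lemma}

\begin{proof}
Both sides have degree less than $7$, so they are equal as polynomials. The coefficient of $a^4$ gives $c=0$, and then $c'=0$. The coefficients of $a^5$, $a^3$ and $a^2$ give $u'=u^5=u^3=u^2$. Hence $u=u'=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}\textup{(3)}]
Write $n=d_1+\dots+d_m$ with $m\ge2$ and each $d_i\in\{2,3\}$. Let $L_i$, $\varphi_i$ and $K_i$ be the objects above in dimension $d_i$. Put $\pi_2=\pi$, and let $\pi_i$ be the identity of $\F_7$ for $i\ne2$. Define
\[
X=\bigcup_{a\in\F_7}X_a,\qquad X_a=\prod_{i=1}^m2^i\varphi_i^{-1}(\pi_i(a)).
\]
This set contains $0$ and is a union of seven cosets of $\Gamma=\prod_i2^iK_i$.

\emph{The set $X$ is balanced.} Fix $x\in X_a$ and numbers $r_1,\dots,r_m\ge0$. We sum $y-x$ over those $y\in X$ for which the $i$th component of $y-x$ has length $r_i$ for every $i$. Each shell about $x$ is a disjoint union of such sets, so it suffices to show that this sum vanishes.

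The points of $X_a$ contribute zero, because $X_a-x=\Gamma$. For $c\in\F_7^\times$, consider the vectors of length $r_i$ in $2^i\varphi_i^{-1}(c)$. By (F1), their number $n_i$ does not depend on $c$. Their sum $s_i(c)$ satisfies $s_i(-c)=-s_i(c)$. The $i$th component of the remaining contribution is therefore
\[
\Bigl(\prod_{l\ne i}n_l\Bigr)\sum_{b\ne a}s_i\bigl(\pi_i(b)-\pi_i(a)\bigr)
=\Bigl(\prod_{l\ne i}n_l\Bigr)\sum_{c\in\F_7^\times}s_i(c)=0 .
\]

\emph{Every symmetry is a translation.} Let $x\mapsto Ux+t$ be a symmetry of $X$. Then $t\in X$, so $t=(2^it_i)_i$ with $t_i\in L_i$. Put $c_i=\varphi_i(t_i)$.

If $U$ is the identity, then $\pi(a+c_1)=\pi(a)+c_2$ for all $a$. By Lemma \ref{l:pi} we get $c_1=0$, so $t\in X_0=\Gamma$. Thus $\Gamma$ is the full lattice of periods of $X$.

In general, it follows that $U$ preserves $\Gamma$. By (F3) and the inequality $2\sqrt3>\sqrt7$, the vectors of $\Gamma$ of length at most $2^i\sqrt7$ span exactly the first $i$ factors. Hence $U$ preserves each factor, and acts on it by an orthogonal map $U_i$ with $U_iK_i=K_i$. Also, $U$ preserves $X-X$, whose projection to the $i$th factor is $2^iL_i$. So $U_iL_i=L_i$, and $U_i$ acts on $L_i/K_i\cong\F_7$ as multiplication by some $u_i\ne0$.

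The symmetry maps $X$ to itself, so for all $a\in\F_7$ we have
\[
\pi(u_1a+c_1)=u_2\pi(a)+c_2,\qquad u_ia+c_i=u_1a+c_1\quad(i\ge3).
\]
Lemma \ref{l:pi} gives $u_i=1$ for every $i$. Each $U_i$ permutes the shortest vectors of $L_i$ and preserves $\varphi_i$. By (F2), it is the identity.
\end{proof}

\begin{remark}
In the last example, the number of points of $X$ at a given distance from $x$ does not depend on $x\in X$. So the counting measure of $X$ is symmetric and also uniformly distributed in the sense of \cite{KP}, although the symmetry group of $X$ has seven orbits on $X$.
\end{remark}

\section{Appendix}

We treat the case left over in the proof of Lemma \ref{l:stable}, keeping its notation and conventions.

\begin{lemma}\label{l:hex}
Suppose that $Y=\Z[\zeta]$. On any fixed ball, for large $j$, the vectors $1$, $\zeta$ and $\zeta^2$ are straight at every point of $Y$.
\end{lemma}

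\begin{proof}
Call $x\in Y$ \emph{good} if these three vectors are straight at $x$. For $k\in\Z/6$ put
\[
y_k=\Phi(x+\zeta^k)-\Phi(x),
\]
and call $x+\zeta^k$ the $k$th neighbour of $x$. By \eqref{e:union}, the six vectors $y_k$ split into groups, each of constant length and with sum zero. By Lemma \ref{l:small}(1), a point that is not good is of one of two kinds:
\begin{enumerate}
\item[(T)] $\{y_0,y_2,y_4\}$ and $\{y_1,y_3,y_5\}$ are equilateral triangles centred at $0$, of different radii;
\item[(E)] all six vectors have the same length.
\end{enumerate}

\emph{Step 1: a point with four consecutive good neighbours is good.} Suppose that neighbours $k$ and $k+1$ are good. The point $x+\zeta^k+\zeta^{k+1}$ is the reflection of neighbour $k-1$ in neighbour $k$. It is also the reflection of neighbour $k+2$ in neighbour $k+1$. Hence
\[
2y_k-y_{k-1}=2y_{k+1}-y_{k+2}.
\]
If neighbours $1,2,3,4$ are good, this recurrence holds for $k=1,2,3$. Its characteristic roots are $1$, $\zeta$ and $\zeta^{-1}$. So $y_k=\alpha+\beta\zeta^k+\beta'\zeta^{-k}$ for $0\le k\le5$. Since $\sum y_k=0$, we have $\alpha=0$, and so $y_{k+3}=-y_k$.

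\emph{Step 2: kind \textup{(T)} does not occur.} Suppose that $x$ is of kind (T). By Step 1, some neighbour is not good, say neighbour $0$. Whichever kind it has, $|y_1-y_0|=|y_{-1}-y_0|$. We also have $|y_1|=|y_{-1}|$, and the angle between $y_1$ and $y_{-1}$ is $2\pi/3$. So the triangles $(0,y_0,y_{\pm1})$ are mirror images of each other, with angle $\pi/3$ at $0$.

If neighbour $0$ is of kind (T), their angle at $y_0$ is also $\pi/3$. If it is of kind (E), then $|y_1-y_0|=|y_0|$. In both cases the triangles are equilateral, which contradicts $|y_0|\ne|y_1|$.

\emph{Step 3: every point is good.} Suppose that $x$ is not good. By Step 2 it is of kind (E), and so is each neighbour $k$ that is not good. For such $k$ the triangles $(0,y_k,y_{k\pm1})$ are equilateral, so
\[
y_{k\pm1}=\zeta^{\pm1}y_k .
\]
By Step 1, these indices $k$ are not confined to two consecutive positions. So two of them differ by $2$ or by $3$.

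If they are $0$ and $2$, then $y_k=\zeta^ky_0$ for $-1\le k\le3$. The same holds for $k=4$, because $\sum y_k=0$. If they are $0$ and $3$, then $0=\sum y_k=2y_0+2y_3$, so $y_3=-y_0$ and $y_{3\pm1}=-y_{\pm1}$. In both cases $x$ is good, which is a contradiction.
\end{proof}

\end{document}
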